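\documentclass[english,12pt]{smfart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\swapnumbers

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{effprob}[subsubsection]{Effectivity problem}
\newtheorem{unifprob}[subsubsection]{Uniformity problem}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\qq}{\mathbf{q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Mordell--Weil groups and discriminants]{Mordell--Weil groups and discriminants in Kummer towers}
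\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the points of an elliptic curve over $\C(t)$ that become
rational after extracting roots of $t$. We assume that the curve has
$N\geq 1$ singular fibres over $\C^{\times}$, all multiplicative, and
we allow any reduction at $0$ and $\infty$. We prove an analogue of
the Nagell--Lutz theorem: if the rank acquires a new contribution
over $\C(t^{1/d})$, then $d$ divides the discriminant of the set of
singular fibres, up to a factor that depends only on $N$. This solves
the effectivity problem for such curves: the rank stabilizes at an
explicit layer of the tower. Furthermore, the resulting bounds are
polynomial in the Weil height of the singular locus, and independent
of the field of definition.
\end{abstract}

\maketitle

\section{Introduction}
The Kummer tower of $\C(t)$ consists of the fields $K_d=\C(t^{1/d})$,
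$d\geq 1$. If $E$ is a non-isotrivial elliptic curve over $\C(t)$,
each group $E(K_d)$ is finitely generated, and the topology of the
associated elliptic surface bounds its rank by a linear function of
$d$. One would like to know whether the rank eventually stops growing,
and if so, where.

Shioda \cite{Shioda1} and Stiller \cite{Stiller} computed the ranks
throughout the tower for certain curves with very few singular
fibres. Fastenberg \cite{Fast} proved boundedness under a numerical
condition on the fibres, and Ulmer \cite{Ulmer2} and Berger
\cite{Berger} treated surfaces dominated by products of curves. Other
upper bounds are due to Silverman \cite{Sil3}, Ellenberg \cite{Ell}
and P\'al \cite{Pal}. Over finite fields the rank can be unbounded
\cite{Ulmer1}. Over $\C$, the qualitative question is answered in the
recent preprint \cite[\S 6.1]{MW}, as a case of a finiteness theorem
for abelian extensions with fixed branch locus. We know of no earlier
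estimate for the layer at which the rank stabilizes that applies to a
general Weierstrass equation of large degree.

This paper gives such an estimate. Suppose that the singular fibres
of $E$ over $\C^{\times}$ lie over $c_1,\ldots,c_N$, with $N\geq 1$,
and that they are all multiplicative. This is the case for a general
Weierstrass equation of any positive degree. The \emph{level} of a
point in the tower is the least $d$ such that a non-zero multiple of
the point is defined over $K_d$. Let $F$ be a polynomial of degree
$N$ with roots $c_i$ and with coefficients in an integrally closed
subring $R$ of $\C$, for instance $\Z$ or the ring of all algebraic
integers. We prove that every level $d$ satisfies
$$d \ \big|\ M_N\disc(F)\qquad\mbox{in } R,$$
where $M_N$ is an effectively computable positive integer depending
only on $N$ (Theorem \ref{main}). If the ratios $c_i/c_l$ are
algebraic, the rank stabilizes at a layer
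$$d_0\leq M_N\prod_{l<i}4H(c_i/c_l)^2$$
and never exceeds $Nd_0$. Here $H$ is the absolute multiplicative
Weil height. Neither the degree nor the ramification of a field of
definition enters this bound.

The proof is $p$-adic, for a prime $p$ dividing $d$, and does not use
\cite{MW}. Since $t\mapsto t^d$ is inseparable modulo $p$, a point of
level $d$ has a multiple in the formal group, away from small discs
around the $c_i$. We apply the residue theorem to its logarithm. This
gives many linear relations between cyclotomic integers, which record
the orders of the point in the Tate uniformizations at the singular
fibres. We have no bound on these integers, so we eliminate them by
taking a determinant of Galois conjugate relations. Its absolute
value is bounded below in terms of the Vandermonde determinant of the
$c_i$, and bounded above in terms of $|d|_p$.

The appeal to the formal group goes back to Lutz \cite{Lutz}. Tate
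curves at multiplicative fibres were used by Asakura \cite{Asakura}
to obtain $p$-adic constraints on $K_2$ of elliptic surfaces. Our
elimination plays the real position of a residue class against its
$p$-adic behaviour, which is reminiscent of the method of Ferrero and
Washington \cite{FW}. We need no result from these three papers.

The paper is organized as follows. Section \ref{levels} introduces
levels and states the problems. Section \ref{discs} describes
elliptic curves and their sections over $p$-adic discs (Lemmas
\ref{model} and \ref{nilp}). In Section \ref{residue} we establish
the residue formula (Proposition \ref{relation}), and in Section
\ref{galois} we carry out the elimination (Proposition \ref{elim}).
Section \ref{proofs} contains the proof of the divisibility theorem,
its consequences, and a remark on what remains open.

\section{Levels of points}\label{levels}

\subsection{}\label{setup}
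Let $k$ be an algebraically closed field of characteristic zero, and
let $E$ be an elliptic curve over $k(t)$. We choose an equation
$$y^2=x^3+Ax+B,\qquad A,B\in k[t,t^{-1}],$$
which is minimal at every point of $k^{\times}$. We put
$\Delta=4A^3+27B^2$, and we write $S=\{c_1,\ldots,c_N\}$ for the set
of zeros of $\Delta$ in $k^{\times}$. \emph{Throughout the paper we
assume that $N\geq 1$ and that $E$ has multiplicative reduction at
each point of $S$.} Thus $A$ and $B$ do not vanish on $S$, and the
$j$-invariant $j_E$ is not constant.

Let $\ord$ and $\deg$ denote the lowest and the highest exponent of a
Laurent polynomial. We set
$$\alpha=\min\Big(\frac{\ord A}{4},\frac{\ord B}{6}\Big),\qquad
\beta=\max\Big(\frac{\deg A}{4},\frac{\deg B}{6}\Big).$$
Since $\ord\Delta\geq 12\alpha$, $\deg\Delta\leq 12\beta$, and
$\Delta$ is not a monomial, we have
\begin{equation}\label{length}
\beta-\alpha\geq 1/12 .
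\end{equation}

\subsection{}\label{deflevel}
Put $K_d=k(t^{1/d})$ and $K_\infty=\bigcup_d K_d$. The \emph{level}
of $P\in E(K_\infty)$ is the least $d$ such that $E(K_d)$ contains
$nP$ for some $n\geq 1$. Suppose that $P\in E(K_d)$ has level $d$,
and let $\sigma\in\mathrm{Gal}(K_d/K_1)$ have prime order $p$. Then
$P-\sigma P$ has infinite order, since otherwise a multiple of $P$
would be defined over $K_{d/p}$.

\begin{effprob}\label{eff}
Given an equation for $E$, determine an integer $d_0$ such that
$E(K_\infty)\otimes\Q=E(K_{d_0})\otimes\Q$.
\end{effprob}

\begin{unifprob}\label{unif}
Can $d_0$ be bounded in terms of $N$ alone?
\end{unifprob}

We solve the first problem for the curves of \ref{setup}. We do not
solve the second, but we obtain a uniform bound on every set of
curves whose singular loci have bounded height.

\section{Elliptic curves over $p$-adic discs}\label{discs}

\subsection{Notations and conventions}
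In Sections \ref{discs}--\ref{galois} we fix a prime $p$ and take
$k=\C_p$. Analytic spaces are understood in the sense of Berkovich
\cite{Berk}. The letter $L$ denotes a complete algebraically closed
valued extension of $\C_p$, with residue field $\tilde L$, and
$D(t_0,r)$ is the open disc $|t-t_0|<r$ over $L$.

We use the following standard facts; see \cite[Ch.~4]{Berk} and
\cite[Ch.~2]{FvdP}. An open disc, with finitely many $L$-points
removed, is connected and simply connected. The inverse image of an
open disc under a non-constant polynomial is a disjoint union of open
discs, each mapping onto it. An invertible function on a punctured
disc is meromorphic at the puncture. An invertible function $f$ on
$D(0,r)$ satisfies
\begin{equation}\label{unit}
|f(z)/f(0)-1|\leq |z|/r<1 .
\end{equation}

To \emph{shrink} a disc will mean to multiply its radius by $|6|^e$,
where $e$ is an effective absolute constant. For $p\geq 5$ this
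changes nothing. By (\ref{unit}) and the binomial series, an
invertible function on an open disc becomes a square and a cube after
shrinking.

\subsection{Local models}

\begin{lem}\label{model}
There is an effective absolute constant $\nu\in\Z_{\geq 1}$ such that
$\kappa=|6|^{\nu}$ has the following property. Let $t_0\in
L^{\times}$ and $0<r\leq|t_0|$, and suppose that $D(t_0,r)$ contains
no point of $S$, except possibly $t_0$. Then over $D=D(t_0,\kappa r)$
one of the following holds.

\noindent(a) An analytic change of Weierstrass coordinates transforms
$E$ into the Tate curve with parameter $\qq$, where $\qq$ is analytic
on $D$, satisfies $|\qq|<1$, and vanishes only on $S$.

\noindent(b) We have $t_0\notin S$, and $E$ has a Weierstrass equation
whose coefficients satisfy $|a_i(t_0)|\leq 1$ and $|a_i-a_i(t_0)|<1$
on $D$, and whose fibre at $t_0$ has smooth reduction.
\end{lem}

\begin{proof}
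Define a coordinate $z$ by $z=t-t_0$ if $t_0\notin S$, and by
$z^2=t-t_0$ if $t_0\in S$. On the $z$-disc, $\Delta$ is an even power
of $z$ times an invertible function. After shrinking, we can form
$$g_{\pm}=-B/2\pm\sqrt{\Delta/108},\qquad g_+g_-=-A^3/27 .$$
Since $B$ and $\Delta$ have no common zero, neither do $g_+$ and
$g_-$. Hence $g_+$ is the cube of a polynomial times an invertible
function. After shrinking, $g_+=h_+^3$ with $h_+$ analytic, and
$h_-=-A/(3h_+)$ is an analytic cube root of $g_-$. By Cardano's
formula, the roots $x_1,x_2,x_3$ of $x^3+Ax+B$ are analytic in $z$.
We put $\lambda=(x_2-x_1)/(x_3-x_1)$, so that
$$j_E=256\,\frac{(1-\lambda+\lambda^2)^3}{\lambda^2(1-\lambda)^2}\,.$$
We have $|j_E|>1$ if and only if one of $|\lambda|$, $|1-\lambda|$,
$|\lambda|^{-1}$ is less than $|2|^4$.

If $t_0\in S$, we number the roots so that $x_1=x_2$ at $z=0$. Then
$1-\lambda$ is invertible, with value $1$ at $z=0$. After shrinking,
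(\ref{unit}) gives $|\lambda|<|2|^4$, and so $|j_E|>1$ everywhere. If
$t_0\notin S$, all differences $x_i-x_l$ with $i\neq l$ are
invertible. Then $|\lambda|$ and $|1-\lambda|$ are constant, so that
either $|j_E|>1$ everywhere or $|j_E|\leq 1$ everywhere.

Suppose that $|j_E|>1$. We return to the coordinate $t$. The Tate
parameter $\qq$ is a power series in $1/j_E$ with integer
coefficients \cite[V.5]{Sil2}, so it is analytic. Write the Tate
curve as $y^2=x^3+A'x+B'$. The four functions $A,B,A',B'$ are
invertible, because $j_E$ omits the values $0$ and $1728$ and because
$A,B$ do not vanish on $S$. Equality of the $j$-invariants gives
$A=\mu^2A'$ and $B=\mu^3B'$ with $\mu=BA'/(AB')$. After shrinking,
$\mu$ is a square, and (a) holds.

Suppose that $|j_E|\leq 1$. The fibre at $t_0$ has good reduction.
After scaling $x$ and $y$ by constants, some constant substitution
$x\mapsto x+b_1$, $y\mapsto y+b_2x+b_3$ yields an equation which is
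integral with smooth reduction at $t_0$. Its coefficients are
\begin{gather*}
a_1=2b_2,\qquad a_2=3b_1-b_2^2,\qquad a_3=2b_3,\\
a_4=A+3b_1^2-2b_2b_3,\qquad a_6=B+b_1A+b_1^3-b_3^2 .
\end{gather*}
It follows that the $b_i$, the values $A(t_0)$ and $B(t_0)$, and
hence the $x_i(t_0)$, are bounded in absolute value by a fixed power
of $|6|^{-1}$. We have $3x_i=\sum_l(x_i-x_l)$, and (\ref{unit})
applies to each non-zero difference. So after shrinking, the
variations of $A$, $b_1A$ and $B$ have absolute value less than $1$.
This gives (b).
\end{proof}

\subsection{Sections}\label{lift}
In case (a), let $Y$ be a simply connected analytic space over
$D\setminus S$. The uniformization $\G_m\times Y\rightarrow E_Y$ is
the quotient by $\qq^{\Z}$. It is a local isomorphism and a
topological covering. Therefore every analytic section of $E$ over
$Y$ lifts to an invertible function on $Y$.

We call a point $Q$ of an elliptic curve over $L$ \emph{topologically
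nilpotent} if $p^nQ\to 0$ as $n\to\infty$.

\begin{lem}\label{nilp}
Let $D$ be as in Lemma \ref{model}, with $t_0\notin S$. Let $Y$ be an
open disc with an analytic map to $D$, and let $P$ be an analytic
section of $E$ over $Y$. If $u_0,u_1\in Y(L)$ lie over $t_0$, then
$P(u_0)-P(u_1)$ is topologically nilpotent.
\end{lem}

\begin{proof}
In case (a), lift $P$ to an invertible function $Z$. The difference
is the image of $Z(u_0)/Z(u_1)$, and $|Z(u_0)/Z(u_1)-1|<1$ by
(\ref{unit}).

In case (b), compose $P:Y\rightarrow\PP^{2,\mathrm{an}}$ with the
reduction map to the scheme $\PP^2_{\tilde L}$. The image lies in a
fixed smooth cubic. It does not contain the generic point of that
cubic: for $y\in Y$, the residue field of $\mathcal H(y)$ is
$\tilde L$ or a rational function field in one variable over
$\tilde L$. The inverse image of a closed point under reduction is
open. As $Y$ is connected, the reduction of $P$ is constant. Thus
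$P(u_0)-P(u_1)$ belongs to the formal group, all of whose points are
topologically nilpotent.
\end{proof}

\subsection{The logarithm}\label{log}
Consider the analytic family $E$ over $\G_m\setminus S$. The points
with $|x|>\max(|A|^{1/2},|B|^{1/3})$, together with the zero section,
form an open subgroup $E^1$. On each fibre it is the formal group of
a rescaled integral equation. The formal logarithm attached to
$dx/2y$ converges on $E^1$ \cite[IV.6, VII.2]{Sil1}. The formula
$\log_E(Q)=p^{-n}\log_E(p^nQ)$ extends it to an analytic homomorphism
on the open subgroup $\bigcup_n[p^n]^{-1}E^1$ of topologically
nilpotent points. Its zeros are torsion points.

In case (a) of Lemma \ref{model}, $dx/2y$ pulls back to $G\,dZ/Z$ on
$\G_m$, where $G$ is invertible on the whole disc $D$. If $|Z-1|<1$,
the image of $Z$ in $E$ has logarithm $G\log Z$.

\section{A residue formula}\label{residue}

\subsection{}
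We measure the separation of the singular fibres by
$$V=\prod_{l<i}\frac{|c_i-c_l|}{\max(|c_i|,|c_l|)}\,,\qquad
\rho=\min_{l<i}\frac{|c_i-c_l|}{\max(|c_i|,|c_l|)}\,,$$
with $V=\rho=1$ if $N=1$. Then $V\leq\rho\leq 1$. The discs
$D(c,\rho|c|)$, $c\in S$, are disjoint. Lemma \ref{model}(a) applies
on $D_c=D(c,\kappa\rho|c|)$, and we write $G_c$ for the function $G$
of \ref{log} on this disc.

Let $d=qm$, where $q$ is a power of $p$ and $p\nmid m$. Put
$u=t^{1/d}$, and let $\pi$ be the map $u\mapsto u^d$. Fix a primitive
$p$-th root of unity $\zeta$, and let $\sigma$ be the substitution
$u\mapsto\zeta u$.

\begin{prop}\label{relation}
Suppose that $E$ has a point of level $d$, that $q\geq 5$, and that
$|q|<\kappa^2\rho$. Then there is a non-zero function
$n:\pi^{-1}(S)\rightarrow\Z$, with sum zero on each $\sigma$-orbit,
which has the following property. For every integer $a$ prime to $p$
with $\alpha<a/d<\beta$,
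\begin{equation}\label{rel}
\sum_{c\in S}G_c(c)\,(1+\varepsilon_{c,a})\sum_{u^d=c}n(u)\,u^a=0
\end{equation}
for some $\varepsilon_{c,a}\in\C_p$ with
$|\varepsilon_{c,a}|\leq|q|/(\kappa\rho)$.
\end{prop}

\begin{proof}
Let $P\in E(K_d)$ have level $d$, and put $Q=P-\sigma P$. By
\ref{deflevel}, $Q$ has infinite order. We are free to replace $P$ by
a non-zero multiple.

\medskip\noindent\emph{Step 1: the logarithm of $Q$.}
Choose a real number $\epsilon$ with $|q|<\kappa\epsilon$ and
$\epsilon<\kappa\rho$, and put
$$\Omega=\{t\in\G_m^{\mathrm{an}}\ :\ |t-c|>\epsilon|c|
\mbox{ for all }c\in S\}.$$
Let $u_0$ be an $L$-point of $\pi^{-1}(\Omega)$, for any $L$, and let
$t_0=u_0^d$. The disc $D(t_0,\epsilon|t_0|)$ does not meet $S$. If
$|y|\leq|\zeta-1|=|p|^{1/(p-1)}$, then $|(1+y)^p-1|\leq|py|$, and
hence $|(1+y)^d-1|\leq|q|<\kappa\epsilon$. So $u_0$ and $\zeta u_0$
lie in the same component of the inverse image of
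$D(t_0,\kappa\epsilon|t_0|)$. By Lemma \ref{nilp}, $Q(u_0)$ is
topologically nilpotent. Since $L$ is arbitrary, this holds at every
point of the analytic space $\pi^{-1}(\Omega)$. Thus $\ell=\log_E(Q)$
is an analytic function on $\pi^{-1}(\Omega)$.

\medskip\noindent\emph{Step 2: growth at $0$ and $\infty$.}
We claim that, after replacing $P$ by a multiple,
\begin{equation}\label{growth}
|\ell|\leq|t|^{-\alpha}\ \mbox{ for small }|t|,\qquad
|\ell|\leq|t|^{-\beta}\ \mbox{ for large }|t| .
\end{equation}
Let $v=t^{1/d'}$, with $d'=\mathrm{lcm}(d,12)$. The prime power $q$
does not divide $12$, so $\sigma$ extends to a rotation of $v$ which
fixes $t^{1/12}$. The substitution $x=t^{2\alpha}x_0$,
$y=t^{3\alpha}y_0$ gives an equation with coefficients
$t^{-4\alpha}A$ and $t^{-6\alpha}B$. These are polynomials in
$t^{1/12}$, not both zero at the origin. The points over $\C_p((v))$
with non-singular reduction modulo $v$ form a subgroup of finite
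index, on which reduction is a homomorphism \cite[IV.9]{Sil2}. We may
assume that it contains $P$. Then $P$ and $\sigma P$ have the same
reduction modulo $v$. So, in the coordinates $x_0,y_0$, the section
$Q$ passes through the origin at $v=0$. Its logarithm for the new
equation is $t^{\alpha}\ell$, which therefore tends to $0$ with $v$.
The argument at $\infty$ is the same, with $\beta$ in place of
$\alpha$.

\medskip\noindent\emph{Step 3: the integers $n(u)$.}
Let $c\in S$. By \ref{lift}, $P$ lifts to an invertible function
$Z_P$ on $\pi^{-1}(D_c\setminus\{c\})$. Then $Z=Z_P/\sigma Z_P$ lifts
$Q$. It is meromorphic on $\pi^{-1}(D_c)$, and we let $n(u)$ be its
order at a point $u$ over $c$. These orders have sum zero on each
$\sigma$-orbit.

Let $C_c$ be the annulus $\Omega\cap D_c$. If $t_0$ lies in $C_c$,
the disc $D(t_0,\kappa\epsilon|t_0|)$ of Step 1 is contained in
$D_c\setminus\{c\}$. So (\ref{unit}) shows that $|Z-1|<1$ on
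$\pi^{-1}(C_c)$, and there we have $\ell=G_c\log Z$.

Suppose that $n$ vanishes identically. Then $Z$ is invertible on each
component of $\pi^{-1}(D_c)$, and each component meets
$\pi^{-1}(C_c)$. By (\ref{unit}), $|Z-1|<1$ throughout. Hence
$G_c\log Z$ extends $\ell$ over $D_c$, for every $c$, and $\ell$ is a
Laurent series in $u$ converging on all of $\G_m$. By (\ref{growth})
and the Cauchy estimates, a monomial $u^i$ can occur in it only if
$-\alpha\leq i/d\leq-\beta$. This is impossible by (\ref{length}). So
$\ell=0$, and $Q(u)$ is torsion for uncountably many $u$. Then $Q$ is
torsion, a contradiction. Thus $n\neq 0$.

\medskip\noindent\emph{Step 4: residues.}
Let $a$ be as in the statement. Put $s=a/d$, so that $|s|=|q|^{-1}$,
and consider on $\Omega$ the form
$$\omega=\Tr(u^a\ell)\,\frac{dt}{t}\,,$$
where $\Tr$ is the trace along the finite \'etale map $\pi$. By
(\ref{growth}), $\Tr(u^a\ell)$ tends to $0$ at $t=0$ and at
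$t=\infty$, so $\omega$ extends holomorphically to both points. By
the residue theorem on the projective line \cite[\S 2.3]{FvdP}, the
residues of $\omega$ on the annuli $C_c$ add up to zero.

To compute them, let $\theta=t\,d/dt$ and
$$H_c=\sum_{i\geq 0}(-1)^i s^{-i-1}\theta^iG_c .$$
On the closed disc $|t-c|\leq r|c|$, with $|q|<r<\kappa\rho$, the
operator $\theta$ has norm at most $1/r$, and $|G_c|$ is constant.
Letting $r$ tend to $\kappa\rho$, we find that the series converges
on $D_c$, and that
$$sH_c(c)=G_c(c)(1+\varepsilon_{c,a}),\qquad
|\varepsilon_{c,a}|\leq|q|/(\kappa\rho).$$
We have $(\theta+s)H_c=G_c$, that is, $d(u^aH_c)=u^aG_c\,dt/t$.
Therefore, on $C_c$,
$$\omega=d\,\Tr(u^aH_c\log Z)-\Tr\Big(u^aH_c\,\frac{dZ}{Z}\Big).$$
The first term is exact and has no residue. The last trace is
meromorphic on $D_c$, has no pole outside $c$, and has residue
$H_c(c)\sum_{u^d=c}n(u)u^a$. Summing over $c$ and multiplying by $s$
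gives (\ref{rel}).
\end{proof}

\section{Galois conjugates of an exponential sum}\label{galois}

\subsection{}
We now show that relations such as (\ref{rel}) cannot hold with a
very small error. We begin with a lemma on recurrent sequences.

\begin{lem}\label{recur}
Let $f(i)=\sum_{h=1}^{r}b_h\Gamma_h^i$, with $b_h,\Gamma_h\in\C_p$
and $0<|\Gamma_h|\leq 1$. Let $f_0$ be the sum of the terms with
$|\Gamma_h|=1$, and let $\delta>0$. If $|f(i)|\leq\delta$ for $r$
consecutive integers $i$, then $|f_0(i)|\leq\delta$ for all $i\in\Z$.
\end{lem}

\begin{proof}
The sequence $f$ satisfies a monic recurrence of order $r$ with
integral coefficients. So $|f(i)|\leq\delta$ for all large $i$. Since
$f(i)-f_0(i)$ tends to $0$, the same is true of $f_0$. The sequence
$f_0$ satisfies a monic integral recurrence whose constant
coefficient is a unit, and we can run this recurrence backwards.
\end{proof}

\begin{prop}\label{elim}
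Let $q>(3N)^{4N}$ be a power of $p$, and let $\xi$ be a primitive
$q$-th root of unity. For $1\leq l\leq N$, let
$w_l,\gamma_l\in\C_p^{\times}$ with $\gamma_l^q=c_l$, and let $X_l$
be a polynomial over the maximal unramified extension
$\Q_p^{\mathrm{ur}}$. Assume that the $X_l(\xi)$ are not all zero.
Let $0<\delta<1$, and let $I\subset\R$ be an open interval of length
$q/12$. Suppose that for every integer $j\in I$ prime to $p$ there is
a relation
\begin{equation}\label{hyp}
\sum_{l=1}^{N}X_l(\xi^j)\,w_l\gamma_l^{\,j}\,(1+\varepsilon_{l,j})=0,
\qquad|\varepsilon_{l,j}|\leq\delta .
\end{equation}
Then $V\leq\delta$.
\end{prop}

\begin{proof}
Number the points so that $|c_1|\leq\cdots\leq|c_N|$. We call
\emph{blocks} the maximal sets of indices on which $|c_l|$ is
constant. Pairs of indices in different blocks contribute a factor
$1$ to $V$. Choose disjoint open subintervals $I_1<\cdots<I_N$ of
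$I$, each of length $q/(12N)$.

One of $12N(N+1)$ and $12N(N+1)+1$ is prime to $p$; call it $b$, and
put $k_i=b^{i-1}$. Since $\Q_p^{\mathrm{ur}}(\xi)$ has Galois group
$(\Z/q\Z)^{\times}$ over $\Q_p^{\mathrm{ur}}$, there are isometric
automorphisms $\phi_i$ of $\C_p$, trivial on $\Q_p^{\mathrm{ur}}$,
with $\phi_i(\xi^{k_i})=\xi$. For integers $e_1,\ldots,e_N$, define
\begin{gather*}
U_i=\{j\in\R\ :\ k_ij-e_iq\in I_i\},\\
m_{il}(j)=\phi_i\big(w_l\gamma_l^{\,k_ij-e_iq}\big)
=\phi_i\big(w_l\gamma_l^{\,k_ij}c_l^{-e_i}\big)\qquad(j\in\Z).
\end{gather*}

\medskip\noindent\emph{Step 1: choice of the $e_i$.}
For an index $i$, let $B_i$ be the set of indices $l\leq i$ in the
block of $i$, and put
$$W_i=\det\big(m_{hl}(1)\big)_{h,l\in B_i}\Big/\prod_{h\in B_i}m_{hh}(1).$$
We choose the $e_i$ one after the other, so that
$U_1\supset U_2\supset\cdots\supset U_N$ and
\begin{equation}\label{vand}
|W_i|\geq\prod_{l<h,\ l,h\in B_i}|1-c_h/c_l| .
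\end{equation}
Take $e_1=0$. If $i>1$, the interval $k_iU_{i-1}$ has length
$bq/(12N)\geq(N+1)q$. So there are $N$ consecutive values of $e_i$
for which $U_i\subset U_{i-1}$. If $i$ is the first index of its
block, then $W_i=1$ and any of these values will do.

Otherwise, expand the determinant along its last row. As a function
of $e=e_i$, we get
$$W_i(e)=W_{i-1}+\sum_{l\in B_{i-1}}y_l\,\phi_i(c_i/c_l)^{e},$$
where the $y_l$ do not depend on $e$. Let $T$ be the shift
$e\mapsto e+1$. The operator
$\prod_{l\in B_{i-1}}(T-\phi_i(c_i/c_l))$ has integral coefficients
and degree less than $N$. It sends $W_i(e)$ to the constant
$$W_{i-1}\prod_{l\in B_{i-1}}\phi_i(1-c_i/c_l).$$
So for one of our $N$ values of $e$, $|W_i(e)|$ is at least the
absolute value of this constant. This gives (\ref{vand}).

\medskip\noindent\emph{Step 2: elimination.}
Put
$$f(j)=\det\big(m_{il}(j)\big)_{1\leq i,l\leq N}\Big/\prod_i m_{ii}(j).$$
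Let $j\in U_N$ be an integer prime to $p$. Then $j_i=k_ij-e_iq$ is
prime to $p$ and lies in $I_i$. Apply $\phi_i$ to the relation
(\ref{hyp}) for $j_i$. Since $\phi_i(X_l(\xi^{j_i}))=X_l(\xi^j)$, we
obtain
$$\sum_l m_{il}(j)\,\big(1+\phi_i(\varepsilon_{l,j_i})\big)\,X_l(\xi^j)=0,
\qquad 1\leq i\leq N .$$
The vector $(X_l(\xi^j))_l$ is conjugate to $(X_l(\xi))_l$, so it is
not zero. The determinant of this system therefore vanishes, and
$$\big|\det\big(m_{il}(j)\big)\big|\leq
\delta\,\max_{\tau\in\mathfrak S_N}\prod_i|m_{i\tau(i)}(j)| .$$
Now $|m_{il}(j)|=|w_l||\gamma_l|^{j_i}$ and $j_1<\cdots<j_N$. By the
rearrangement inequality, the maximum is attained at the identity.
Thus $|f(j)|\leq\delta$.

\medskip\noindent\emph{Step 3: comparison of the two bounds.}
Expanding the determinant, we can write
$f(j)=\sum_{\tau\in\mathfrak S_N}b_\tau\Gamma_\tau^{\,j}$ for all
$j\in\Z$, with
$$\Gamma_\tau=\prod_i\phi_i(\gamma_{\tau(i)}/\gamma_i)^{k_i}.$$
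The $k_i$ are strictly increasing. By the rearrangement inequality
again, $|\Gamma_\tau|\leq 1$, with equality exactly when $\tau$
preserves every block. Let $f_0$ be the sum over these permutations.
Then $f_0(1)$ is the product of the $W_i$, where $i$ runs over the
last indices of the blocks. By (\ref{vand}), $|f_0(1)|\geq V$.

Since $b\leq 25N^2$, the length of $U_N$ is at least
$$q/b^N>(81/25)^N N^{2N}\geq 3(N!)^2,$$
so $U_N$ contains $2(N!)^2$ consecutive integers. If $p>N!$, it
contains $N!$ consecutive integers prime to $p$, and we put $g=1$. If
$p\leq N!$, it contains $N!$ consecutive terms of the progression
$1+p\Z$, and we put $g=p$. In both cases, Step 2 allows us to apply
Lemma \ref{recur} to the sequence $i\mapsto f(1+gi)$. We conclude
that $V\leq|f_0(1)|\leq\delta$.
\end{proof}

\section{Proof of the divisibility theorem}\label{proofs}

\subsection{}
With $\nu$ as in Lemma \ref{model}, we put
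$$M_N=6^{2\nu}\,\mathrm{lcm}\big(1,2,\ldots,(3N)^{4N}\big).$$
Recall that $E$ is always subject to the assumptions of \ref{setup}.

\begin{theorem}\label{local}
Let $k=\C_p$. If $E$ has a point of level $d$, then
$|d|\geq|M_N|\,V^2$.
\end{theorem}

\begin{proof}
Write $d=qm$ as before, so that $|d|=|q|$. Recall that
$V\leq\rho\leq 1$, and note that $|M_N|\leq\kappa^2$. If
$q\leq(3N)^{4N}$, then $q$ divides $M_N$ and we are done. We are also
done if $|q|\geq\kappa^2\rho$. In the remaining case, Proposition
\ref{relation} provides a function $n$.

Choose $u_l$ with $u_l^d=c_l$, and put
$$\hat n_l(a)=\sum_{\eta\in\mu_d}n(\eta u_l)\,\eta^a .$$
These sums vanish when $p$ divides $a$, because $n$ has sum zero on
$\sigma$-orbits. As $n\neq 0$, there is an integer $a_0$ prime to $p$
such that the $\hat n_l(a_0)$ are not all zero. Choose $a_1$ with
$a_1\equiv a_0\bmod m$ and $a_1\equiv 0\bmod q$. Decomposing $\mu_d$
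as $\mu_m\times\mu_q$, we see that
$$\hat n_l(a_1+mj)=X_l(\xi^j)\qquad(j\in\Z)$$
for polynomials $X_l$ over $\Z[\mu_m]\subset\Q_p^{\mathrm{ur}}$. The
integer $a_1+mj$ is prime to $p$ if and only if $j$ is. In
particular $(X_l(\xi))_l$ is conjugate to $(\hat n_l(a_0))_l$, and is
not zero.

For $a=a_1+mj$, relation (\ref{rel}) takes the form (\ref{hyp}), with
$$\gamma_l=u_l^m,\qquad w_l=G_{c_l}(c_l)\,u_l^{a_1},\qquad
\delta=|q|/(\kappa\rho)<1 .$$
By (\ref{length}), the condition $\alpha<a/d<\beta$ holds for $j$ in
an open interval of length at least $q/12$. Proposition \ref{elim}
gives $V\leq\delta$. Hence $|q|\geq\kappa\rho V\geq|M_N|V^2$.
\end{proof}

\subsection{}
From now on $k=\C$. Every embedding into $\C_p$ of a finitely
generated subfield of $\C$ extends to an isomorphism $\C\simeq\C_p$.
Such an isomorphism preserves levels, so Theorem \ref{local} applies
to each of them.

\begin{theorem}\label{main}
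Let $R$ be an integrally closed subring of $\C$, and let $F\in R[t]$
be a polynomial of degree $N$ with roots $c_1,\ldots,c_N$. If $E$ has
a point of level $d$, then $d$ divides $M_N\disc(F)$ in $R$.
\end{theorem}

\begin{proof}
Replacing $R$ by the normalization of the ring generated by the
coefficients of $F$, we may assume that $R$ is finitely generated
over $\Z$. Put $f=d/(M_N\disc(F))$, and suppose that $1/f\notin R$.
Then $f$ has positive valuation at some prime of height one of $R$,
and this prime contains a prime number $p$ dividing $d$. So the ring
$R'=R[f]$ has a maximal ideal $\mathfrak n$ containing $p$ and $f$.

We embed $R'$ in the ring of integers of $\C_p$, in such a way that
$\mathfrak n$ maps into the maximal ideal. To do so, take the
quotient of the completion of $R'_{\mathfrak n}$ by a minimal prime.
By flatness it contains $R'$, and by Cohen's structure theorem it is
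finite over a subring $\Z_p[[T_1,\ldots,T_r]]$. By Baire's theorem,
we can specialize the $T_i$ in $p\Z_p$ so that the norms of the
countably many non-zero elements of $R'$ stay non-zero. Any extension
of this specialization to the finite algebra restricts to the
required embedding.

For this embedding, $|f|<1$ and $F$ has integral coefficients. If
$F_N$ is the leading coefficient of $F$, Gauss's lemma gives
$|F_N|\prod_l\max(1,|c_l|)\leq 1$. Therefore
$$|\disc(F)|=|F_N|^{2N-2}\prod_{l<i}|c_i-c_l|^2
\leq\prod_{l<i}\frac{|c_i-c_l|^2}{\max(1,|c_i|)^2\max(1,|c_l|)^2}
\leq V^2 .$$
We get $|d|<|M_N|V^2$, contradicting Theorem \ref{local}.
\end{proof}

\subsection{}
We can now solve Problem \ref{eff}. Let $R$ be the integral closure
of $\Z[T_1,\ldots,T_r]$ in $\Q(c_1,\ldots,c_N)$, where the $T_i$ form
a transcendence basis. Choose $F\in R[t]$ as in Theorem \ref{main},
by clearing denominators. Taking norms to $\Z[T_1,\ldots,T_r]$, we
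see that only finitely many positive integers divide $M_N\disc(F)$ in
$R$. Their least common multiple $d_0$ is again one of them. If $F$
has coefficients in $\Z$, then $d_0$ is simply $M_N$ times the
ordinary absolute value of $\disc(F)$.

\begin{cor}\label{stable}
We have $E(K_\infty)\otimes\Q=E(K_{d_0})\otimes\Q$. The group
$E(K_\infty)$ is finitely generated, of rank at most $Nd_0$.
\end{cor}

\begin{proof}
Every level divides $d_0$, which proves the first assertion. The
conductor of $E$ over the rational function field $K_{d_0}$ has
degree at most $Nd_0+4$. The rank is at most the degree of the
conductor minus $4$ \cite{Shioda2}, hence at most $Nd_0$.

A torsion point of order $h$ in $E(K_\infty)$ gives a non-constant
map from $\PP^1$ to the modular curve $X_1(h)$, so $h\leq 12$. Thus
the torsion subgroup is finite; let $e$ be its exponent. For
$P\in E(K_\infty)$ and $g\in\mathrm{Gal}(K_\infty/K_{d_0})$, the
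point $gP-P$ is torsion. So $eE(K_\infty)$ is contained in the
finitely generated group $E(K_{d_0})$, and the result follows.
\end{proof}

\begin{cor}\label{height}
Suppose that the ratios $c_i/c_l$ are algebraic. Then the least
common multiple $d_0$ of all levels satisfies
$$d_0\leq M_N\prod_{l<i}4H(c_i/c_l)^2,$$
and $E(K_\infty)$ has rank at most $Nd_0$.
\end{cor}

\begin{proof}
The $p$-part of $d_0$ is the $p$-part of some level. So Theorem
\ref{local} gives
$$-\log|d_0|\leq-\log|M_N|
+2\sum_{l<i}\log\frac{\max(1,|c_i/c_l|)}{|1-c_i/c_l|}$$
for every embedding into $\C_p$ of the number field generated by the
ratios. We average over the embeddings and sum over $p$. For an
algebraic number $z\neq 1$, the normalized sum of
$\log(\max(1,|z|)/|1-z|)$ over all places is $\log H(z)$, by the
product formula. The archimedean places contribute at least
$-\log 2$, so the finite places contribute at most $\log(2H(z))$.
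This proves the bound on $d_0$. The rank is bounded as in Corollary
\ref{stable}.
\end{proof}

For instance, if the ratios $c_i/c_l$ are roots of unity, of any
orders, then the rank in the whole tower is at most
$2^{N(N-1)}NM_N$. In the other direction, a sequence of curves with
$N$ fixed and with points of level $d\to\infty$ must have singular
loci whose logarithmic height grows at least like a multiple of
$\log d$.

\begin{remark}
Two questions are left open. First, we do not treat additive fibres
over $\C^{\times}$. There the local coverings have positive genus,
and a section need not be governed by a divisor as in Section
\ref{residue}. Second, we do not know whether the discriminant can be
removed from Theorem \ref{main}, which is Problem \ref{unif}. Theorem
\ref{local} shows what a counterexample must look like: for each
large prime power $p^n$ dividing the level, two singular fibres have
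to collide at \emph{every} place above $p$, to an order at least
proportional to $n$.
\end{remark}

\end{document}
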